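# When do finitely many pieces detect the fundamental group of a tree-graded space?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazas and Kent proved that, in a disjointly tree-graded space with uniformly 1‑UV₀ pieces, every essential loop remains essential after all but a suitable finite set of pieces are collapsed. We remove the disjointness assumption and replace the uniform 1‑UV₀ assumption by a local topological condition that is both necessary and sufficient. The result applies to all tree-graded spaces of Druţu and Sapir, including asymptotic cones of relatively hyperbolic groups, and to all Peano continua. We also characterize the simply connected tree-graded spaces.

## 1. Introduction

In this paper a *tree-graded space* is a connected, locally path-connected, metrizable space $X$ with a family $\mathcal P$ of closed path-connected subsets, called *pieces*, such that:

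- two distinct pieces share at most one point;
- every simple closed curve lies in a piece.

One-point pieces play no role and are discarded, and we assume $\mathcal P\ne\emptyset$. The definition includes the geodesic tree-graded spaces of Druţu and Sapir [DS, Proposition 2.17], and Peano continua with their true cyclic elements [Wh, Chapter IV]. It also includes the *disjointly* tree-graded spaces of [BK], in which $\bigcup\mathcal P$ is closed and the pieces are its path components.

Each piece $P$ has a canonical retraction $r_P:X\to P$ (Lemma 2.1). For finite $F\subset\mathcal P$, put
$$r_F=(r_P)_{P\in F}:X\to\prod_{P\in F}P,\qquad X_F=r_F(X).$$
The map $r_F$ collapses every piece outside $F$, and $X_F$ is an iterated one-point union of the pieces in $F$. We ask when
$$\Phi:\pi_1(X)\to\varprojlim_F\pi_1(X_F)$$
is injective.

### Previous results

Druţu and Sapir showed that $\pi_1(X)$ is the free product of the groups $\pi_1(P)$ when the pieces are locally uniformly contractible [DS, Proposition 2.22]. Embeddings into inverse limits were proved by Morgan and Morrison for shrinking wedges of locally well-behaved spaces [MM]. Eda proved one for a simply connected, locally simply connected space with a dense null sequence of circles attached [E2].

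The strongest general result I know is due to Brazas and Kent [BK, Theorem 1.1]:

> Let $X$ be disjointly tree-graded, with $\bigcup\mathcal P$ uniformly 1‑UV₀. Then every essential loop has essential image under some $\Gamma_F$, the metric quotient map collapsing each piece outside a finite set $F$.

Here *uniformly 1‑UV₀* means that for each $\varepsilon>0$ there is $\delta>0$ such that every null-homotopic loop of diameter $<\delta$ in a piece bounds a disc of diameter $<\varepsilon$. They give a noncompact example showing that some hypothesis is needed.

### New results

Fix a compatible metric $d\le1$. For a loop $\gamma$ in a metric space, let $\|\gamma\|$ be the infimum of the diameters of singular discs bounded by $\gamma$. Thus $\|\gamma\|=\infty$ exactly when $\gamma$ is essential. Loops $\gamma_n$ *converge to* $x$ if each neighbourhood of $x$ contains almost all of them.

A piece $P$ is *wild* at $x\in P$ if some sequence of loops $\gamma_n$ in $P$ converges to $x$ with $\|\gamma_n\|\not\to0$. It is *1‑UV₀* at $x$ if no such sequence consists of null-homotopic loops.

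A piece $P$ is *active on* a set $S\subset X$ if either

- $S\cap P$ contains an essential loop, or
- $P$ and some other piece are wild at a common point of $S$.

Let $W$ be the closed set of points $x$ such that, on every neighbourhood of $x$, infinitely many pieces are active. Consider the following conditions, neither of which depends on the metric.

**(C1)** If null-homotopic loops $a_n$ lie in pairwise distinct pieces and converge to a point, then $\|a_n\|\to0$.

**(C2)** Every piece $P$ is 1‑UV₀ at every point of $P\cap W$.

**Theorem A.** *For every tree-graded space the following are equivalent.*

1. *$\Phi$ is injective, that is, every essential loop has essential image under some $r_F$.*
2. *Every essential loop has essential image under some continuous map, with arbitrary target, that is constant on all but finitely many pieces.*
3. *(C1) and (C2) hold.*

Uniformly 1‑UV₀ pieces satisfy (C1) and (C2). So Theorem A extends the theorem of Brazas and Kent to all tree-graded spaces. In their own setting it gives the exact hypothesis.

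**Corollary B.** *For a disjointly tree-graded space, the conclusion of [BK, Theorem 1.1] holds if and only if (C1) and (C2) hold. In this case $W$ is the set of limits of sequences of essential loops lying in pairwise distinct pieces.*

**Theorem C.** *A tree-graded space is simply connected if and only if its pieces are simply connected, (C1) holds, and no two pieces are wild at a common point.*

For a one-point union of two cones, this phenomenon goes back to Griffiths [G] and Eda [E1]. Section 7 gives applications to Peano continua, shape injectivity and asymptotic cones. It also gives examples showing that the improvement is strict.

The use of noncrossing chords to build null-homotopies comes from [CC], [E2] and [BK]. The infinite commutator in Lemma 4.1 is Griffiths's idea. The proofs below do not use the theorem of Brazas and Kent.

## 2. Retractions and finite quotients

The next two lemmas are familiar in special cases [Wh, DS, BK].

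**Lemma 2.1.** *Each component of $X\setminus P$ has exactly one boundary point. Sending each component to that point defines a retraction $r_P:X\to P$. If $S$ is path-connected, then $r_P(S)=S\cap P$ when $S$ meets $P$, and $r_P(S)$ is a point otherwise.*

*Proof.* A component $U$ is open and path-connected, and $\emptyset\ne\partial U\subset P$. Suppose it has two boundary points. In disjoint path-connected neighbourhoods of them, take paths from $U$ to $P$, stopped on first meeting $P$. Joining these paths in $U$, we obtain an arc meeting $P$ exactly in its two endpoints. With an arc in $P$ it forms a simple closed curve. The piece containing this curve shares two points with $P$ but is not $P$, a contradiction.

A path-connected set meeting both $U$ and $P$ contains $\partial U$. This gives the formula for $r_P(S)$. Applied to path-connected neighbourhoods, the formula gives continuity at points of $P$. Off $P$ the map is locally constant. ∎

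In particular, pieces are locally path-connected, and for a loop in $P$ the number $\|\gamma\|$ is the same in $P$ as in $X$. For pieces $Q\ne P$, the set $r_P(Q)$ is a point, and every path-connected set meeting both $P$ and $Q$ contains it.

A loop *involves* $P$ if its image meets $P$ in more than one point. Equivalently, its composite with $r_P$ is nonconstant. A family of numbers is *null* if all are finite and, for each $\varepsilon>0$, only finitely many exceed $\varepsilon$.

**Lemma 2.2.** *If $Y\subset X$ is a Peano continuum, then $(\operatorname{diam}r_P(Y))_{P\in\mathcal P}$ is null. In particular, a loop involves only countably many pieces.*

*Proof.* Cover $Y$ by finitely many path-connected sets $S_i$ of diameter $<\varepsilon/2$. If $\operatorname{diam}r_P(Y)>\varepsilon$, then $P$ meets two disjoint sets $S_i,S_j$. No other piece $Q$ meets both, since both would then contain $r_P(Q)$. ∎

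The map $r_F$ embeds each $P\in F$ as a closed set on which the other coordinates are constant. It is constant on any path stopped on first meeting $\bigcup F$. Hence
$$X_F=\bigcup_{P\in F}r_F(P).\tag{2.1}$$
Order $F$ so that the successive unions are connected. The coordinate of the next piece is constant on the preceding union, so that piece is attached at exactly one point.

Give $X_F$ the maximum metric. By Lemma 2.1,
$$\|r_P\gamma\|\le\|r_F\gamma\|\le\|r_{F'}\gamma\|\le\|\gamma\|\qquad(P\in F\subset F').$$
We also have $\|\gamma\|\le\|\sigma\gamma\sigma^{-1}\|\le\|\gamma\|+\operatorname{diam}\sigma$, so base points may be moved along short paths.

For $z\in P$, the two *sides* of $(P,z)$ are
$$A(P,z)=\{z\}\cup r_P^{-1}(P\setminus\{z\}),\qquad B(P,z)=r_P^{-1}(z).$$
They are closed, cover $X$, and meet only in $z$. A loop is *split at* $(P,z)$ if it lies in one side. Every other piece through $z$ lies in $B(P,z)$. Therefore:

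**(2.2)** If all members of $F$ contain $z$, a loop split at $(P,z)$ for every $P\in F$ involves at most one member of $F$.

## 3. Laminations and partitions

Let $D$ be the closed unit disc and $\beta:S^1\to X$ a loop. A *chord of $\beta$* is a segment $st$, with distinct endpoints on $S^1$, such that $\beta(s)=\beta(t)$ and $\beta$ is not locally constant at either endpoint. Its *value* is $\beta(s)$. We write $[s,t]$ for the counterclockwise arc.

A *lamination* $L$ of $\beta$ is a set of chords of $\beta$ that do not cross in the open disc, and that contains every nondegenerate limit of its members. The set $K_L=S^1\cup\bigcup L$ is compact. Extending $\beta$ to be constant on each chord gives a map $\beta_L:K_L\to X$. It is continuous, as one sees by taking convergent subsequences of endpoints.

A *gap* is a component $O$ of $D\setminus K_L$. It is the interior of the convex hull of $C_O=\overline O\cap S^1$. The chords spanning the components of $S^1\setminus C_O$ belong to $L$ and are called its *edges*. The *gap loop* $\beta_O$ equals $\beta$ on $C_O$ and is constant on each complementary arc. It is a parametrization of $\beta_L|_{\partial O}$, with image $\beta(C_O)$.

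A chord of $\beta_O$ has its endpoints in $C_O$ and is a chord of $\beta$. So we may *refine* $L$ by adding a lamination of $\beta_O$ for each of any set of gaps $O$. The result is a lamination, because a limit chord not in $L$ meets some gap $O$, and then so do almost all the approximating chords. The new gaps in $O$ are the nonempty sets $O\cap O'$, where $O'$ is a gap of the added lamination. Their loops are $(\beta_O)_{O'}$.

**Lemma 3.1 (filling).** *Let $L$ be a lamination of $\beta$, and $f:X\to M$ a map to a metric space.*

*(a) The diameters of the gap loops are null. So any sequence of distinct gaps has a subsequence whose loops converge to a point.*

*(b) If $(\|f\beta_O\|)_{O\in\mathcal O}$ is null for a set $\mathcal O$ of gaps, then $f\beta_L$ extends continuously over these gaps. If $\mathcal O$ contains all gaps, then*
$$\|f\beta\|\le\operatorname{diam}f\beta+2\sup_{\mathcal O}\|f\beta_O\|.$$
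*If $\mathcal O$ omits just one gap $O_0$, then $\|f\beta_{O_0}\|\le\|f\beta\|+2\sup_{\mathcal O}\|f\beta_O\|$.*

*Proof.* (a) If $\operatorname{diam}\beta_O>\varepsilon$, the connected set $\beta(C_O)$ contains three points at mutual distances at least $\varepsilon/2$. By uniform continuity, $C_O$ contains three points at mutual distances at least some $\delta(\varepsilon)>0$. They span a triangle of area at least $\delta^3/4$. Only finitely many gaps have that much area.

(b) Fill the gaps by discs whose diameters are null and as close as we please to the infima. To check continuity, suppose points $\xi_n$ in distinct gaps $O_n$ converge to $\xi\in K_L$. Choose $\eta_n\in\partial O_n$ on the segment $\xi_n\xi$. Then $\eta_n\to\xi$ in $K_L$, and the distance between the images of $\xi_n$ and $\eta_n$ tends to zero. This proves continuity.

The first estimate follows because each disc meets $\operatorname{im}f\beta$. For the second, the extension over $D\setminus O_0$ gives a homotopy from $f\beta_{O_0}$ to $f\beta$, which we follow by a null-homotopy of $f\beta$. ∎

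Now let $\beta$ pass through $z$. A system of *letters at $z$* is a family of disjoint open arcs of $S^1$ off whose union $\beta$ equals $z$. One example is the family of *excursions*, the components of $S^1\setminus\beta^{-1}(z)$. For a set $S$ of letters, let $\beta_S$ equal $\beta$ on these letters and $z$ elsewhere.

Let $f:X\to M$ be either the identity or some $r_F:X\to X_F$, and suppose $H:D\to M$ extends $f\beta$. Put $\Omega=D\setminus H^{-1}(f(z))$. Partition the letters into *classes* by the equivalence relation generated by meeting a common component of $\Omega$.

For a class $S$, let $\Sigma_S$ be the union of its letters and the components of $\Omega$ that meet them. These sets are path-connected and pairwise disjoint. So the partition is *noncrossing*: two letters of one class never separate two letters of another on $S^1$.

**Lemma 3.2 (partition).**

*(a) The map $H_S$, equal to $H$ on $\Sigma_S$ and to $f(z)$ elsewhere, is a disc bounded by $f\beta_S$. The diameters of these discs are null.*

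*(b) Suppose $z\in P$, with $P\in F$ if $f=r_F$. If $\beta$ maps each letter into one side of $(P,z)$, as it does for excursions, then each $\beta_S$ is split at $(P,z)$.*

*(c) If the letters are the excursions, there is a lamination with all chords of value $z$ whose nonconstant gap loops are the $\beta_S$.*

*Proof.* (a) The map $H_S$ is continuous because it agrees with $H$ on a union of components of $\Omega$ and equals $f(z)$ elsewhere. Its boundary is $f\beta_S$. If $\xi\in\Sigma_S$ and $d(H(\xi),f(z))\ge\varepsilon$, then $\Sigma_S$ contains the ball in $D$ about $\xi$ of a radius depending only on $H$ and $\varepsilon$. Only finitely many disjoint sets contain such balls.

(b) Suppose $f=r_F$. The set $U=\{\xi\in X_F:\xi_P\ne z\}$ is open. By (2.1), $U\cup\{f(z)\}$ is the union of $r_F(P)$ and the sets $r_F(Q)$ with $Q\in F\setminus\{P\}$ and $r_P(Q)\ne z$, so it is closed. Thus $H$ maps each component of $\Omega$ into $U$ or into its complement. Letters on side $A$ meet only components of the first kind, and letters on side $B$ only those of the second. For the identity, use $U=A(P,z)\setminus\{z\}$.

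(c) The closed convex hulls of the classes have disjoint interiors. Take their boundary chords and all nondegenerate limits of these. The interior of the hull of $S$ is a gap with loop $\beta_S$. The closure of any other gap meets no excursion, so its loop is constant. ∎

**Lemma 3.3.** *Assume (C2). Let $y\in W$ and let $F$ be finite.*

*(a) If loops $\gamma_n$ converge to $y$ and each $r_F\gamma_n$ is null-homotopic, then $\|r_F\gamma_n\|\to0$.*

*(b) Let chords $s_nt_n$ of $\beta$ converge to a chord $st$ of value $y$. If every $r_F\beta|_{[s_n,t_n]}$ is null-homotopic, so is $r_F\beta|_{[s,t]}$.*

*Proof.* (a) We may assume that $\gamma_n$ is based at $y$ and misses the members of $F$ not containing $y$. Apply Lemma 3.2 to its excursions. By (2.2), each $(\gamma_n)_S$ involves at most one $P\in F$. If it involves none, its $r_F$-image is constant. If it involves $P$, then $r_F(\gamma_n)_S=r_Fr_P(\gamma_n)_S$, where $r_P(\gamma_n)_S$ is a null-homotopic loop in $P\cap\operatorname{im}\gamma_n$. So (C2) gives $\sup_S\|r_F(\gamma_n)_S\|\to0$. Now apply Lemma 3.1(b).

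(b) Let $u_n$ follow $\beta$ along the short arc from $s$ to $s_n$, and then along the short arc from $t_n$ to $t$. These loops are based at $y$ and converge to $y$. Each $r_Fu_n$ is path-homotopic to $r_F\beta|_{[s,t]}$. By (a), there are path homotopies from $r_Fu_n$ to $r_Fu_{n+1}$ with diameters tending to zero. Performing them in succession gives a null-homotopy. ∎

## 4. Necessity

In Theorem A, (1) plainly implies (2). We prove that (2) implies (3).

**Lemma 4.1.** *Let $u_k$ in $B(P,z)$ and $v_k$ in $A(P,z)$ be loops based at $z$ and converging to $z$, with $\|u_k\|,\|v_k\|\ge\delta>0$. Put*
$$g=\prod_{k\ge1}u_kv_ku_k^{-1}v_k^{-1}.$$
*Suppose a null-homotopic loop contains $g$ as a subpath. Choose letters at $z$, each mapped into one side of $(P,z)$, that include the domains of the factors $u_k^{\pm1},v_k^{\pm1}$ of $g$. Then almost all letters of $g$ lie in pairwise distinct classes, each containing a letter outside $g$. In particular, $g$ is essential.*

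*Proof.* By Lemma 3.2(a), only finitely many letters of $g$ form singleton classes. Discard an initial segment of $g$ containing them.

If two remaining letters are equivalent, choose such a pair with as few letters between them as possible. They are not adjacent, by Lemma 3.2(b). Noncrossing and minimality force any letter between them to form a singleton class, a contradiction.

So the remaining letters lie in distinct nonsingleton classes. Only finitely many of these classes contain a discarded letter, and each of the others contains a letter outside $g$. ∎

If (C1) or (C2) fails, we shall construct an essential loop $w=\prod_nw_n$, with the $w_n$ based at and converging to a point $x$, such that:

**(∗)** Each $w_n$ is null-homotopic. If $f$ is constant on almost all pieces, then $fw_n$ contracts in its own image for all large $n$.

These contractions fit together to give a null-homotopy of $fw$. Thus (2) fails.

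### If (C1) fails

Take null-homotopic loops $a_n\to x$ in distinct pieces $P_n$, with $\|a_n\|\ge\varepsilon$. Let $w_n=\sigma_na_n\sigma_n^{-1}$, where the paths $\sigma_n$ start at and converge to $x$. Then (∗) holds.

Suppose $w$ bounds a disc $H$. Since $r_{P_n}a_m$ is constant for $m\ne n$, the loop $r_{P_n}w$ is freely homotopic to $a_n$ within its own image. Thus $\|a_n\|\le\operatorname{diam}r_{P_n}H(D)$, which contradicts Lemma 2.2.

### If (C2) fails

Take $x\in P\cap W$ and null-homotopic loops $a_n\to x$ in $P$ with $\|a_n\|\ge\varepsilon$. Choose distinct pieces $Q_n\ne P$, with $Q_n$ active on the open $1/n$-ball $V_n$ about $x$. Then $p_n=r_P(Q_n)\to x$. After passing to a subsequence, either all $p_n$ equal $x$ or the $p_n$ are pairwise distinct. Put $B_n=B(P,p_n)$.

We choose essential loops $c_n\to x$ as follows. If $Q_n\cap V_n$ contains an essential loop, take it. Otherwise $Q_n$ and another piece $R_n$ are wild at some $q_n\in V_n$. Take the loop of Lemma 4.1 for $(R_n,q_n)$, with $u_k$ in $Q_n\cap V_n$ and $v_k$ in $R_n\cap V_n$.

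Call $n$ *exceptional* if this second construction is used with $R_n=P$. Then $c_n$ is based at $q_n=p_n$. For other $n$, the loop lies in $B_n$. We move its base point to $p_n$ within $B_n$, using a short path towards $x$ stopped on first meeting $P$. In every case, $fc_n$ contracts in its own image whenever $f$ is constant on $Q_n$.

Move the base point of $a_n$ to $p_n$ along a short path in $P$. Let $\sigma_n$ be a short path in $P$ from $x$ to $p_n$, omitted if $p_n=x$. Then
$$w_n=\sigma_n\,c_n\,a_n\,c_n^{-1}\,a_n^{-1}\,\sigma_n^{-1}$$
satisfies (∗). It remains to prove that $w$ is essential.

*Case 1: all $p_n$ equal $x$.* We can arrange that no index is exceptional. If finitely many are, discard them. If infinitely many are, keep only those; then every $Q_n$ is wild at $x$, and we may rechoose $R_n=Q_{n+1}$. Now every $c_n$ lies in $B(P,x)$, and Lemma 4.1 shows that $w$ is essential.

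*Case 2: the $p_n$ are distinct.* Suppose $w$ bounds a disc $H$. For each $n$, use four letters at $p_n$: the domains of the consecutive factors $c_n,a_n,c_n^{-1}$, and the remaining arc of the circle. The last is mapped into $A(P,p_n)$. If $n$ is exceptional, subdivide the domains of $c_n^{\pm1}$ into their individual factors. Let $I_n$ be the letter carrying $a_n$.

We claim that $\{I_n\}$ is a class, and that some class on side $B_n$ contains letters of both $c_n$ and $c_n^{-1}$.

- If $n$ is not exceptional, $c_n$ and $c_n^{-1}$ are the only letters on side $B_n$. They are essential, so they form a class. Noncrossing then isolates $I_n$.
- If $n$ is exceptional, Lemma 4.1 gives infinitely many classes on side $B_n$ that meet both $c_n$ and $c_n^{-1}$. The letters so paired approach the two ends of $I_n$. Noncrossing again isolates $I_n$.

Let $\Sigma_n$ and $\Sigma_n'$ be the disjoint subsets of $D$ belonging to $\{I_n\}$ and to this second class. Since $H(\Sigma_n')\subset B_n$, the sets $\Sigma_n'$ are pairwise disjoint.

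For $m\ne n$, every path in $D$ from $I_n$ to the domain of $w_m$ meets $\Sigma_n'$. So $\Sigma_n$ misses $\Sigma_m'$, as otherwise their union would contain such a path avoiding $\Sigma_n'$. Symmetrically, $\Sigma_m$ misses $\Sigma_n'$. The same argument now shows that $\Sigma_n$ misses $\Sigma_m$.

But $\|a_n\|\ge\varepsilon$. By Lemma 3.2(a), $\Sigma_n$ contains a point $\xi_n$ with $d(H(\xi_n),p_n)\ge\varepsilon/2$. It therefore contains a ball in $D$ about $\xi_n$ of radius independent of $n$. This is impossible for infinitely many disjoint sets. ∎

## 5. Loops with at most one active piece

Assume (C1) throughout this section. Put
$$\mu_Q(S)=\sup\{\|a\|:a\text{ is a loop in }S\cap Q\},\qquad \mu(S)=\sup_Q\mu_Q(S),$$
with $\sup\emptyset=0$. For a loop $u$, the numbers $\mu_Q(u)$ and $\mu(u)$ refer to its image. Since $d\le1$, each is either at most $1$ or infinite.

Call $u$ *junction-free* if no two pieces that it involves are wild at a common point of its image. This property passes to loops with smaller image.

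**Lemma 5.1.** *Let $u$ be junction-free and involve $P$, with $\mu_Q(u)<\infty$ for all $Q\ne P$. For $\varepsilon>0$, there is a lamination of $u$ with at most one distinguished gap, called central, such that:*

- *the central loop $c$, if present, lies in $P$ and satisfies $\|c\|\le\|r_Pu\|+2\varepsilon$;*
- *the other gap loops $v$ satisfy $\mu_P(v)\le\varepsilon$, and the numbers $\mu(v)$ are null.*

*Proof.* List as $z_1,z_2,\dots$ the points of $P\cap\operatorname{im}u$ at which some involved piece other than $P$ is wild. There are countably many, and $P$ is wild at none of them. Choose an open neighbourhood $V_i$ of $z_i$ in $P$ with $\mu_P(V_i)\le\varepsilon/i$. Require also that it omit $z_1,\dots,z_{i-1}$ and not contain all of $\operatorname{im}r_Pu$.

Let $T_i=u^{-1}(B(P,z_i)\setminus\{z_i\})$. The closure of this open set is covered by finitely many components of $(r_Pu)^{-1}(V_i)$. In each component meeting $T_i$, take the smallest open subarc containing that part of $T_i$. Its endpoints span a chord of value $z_i$.

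An arc chosen at step $i$ contains no endpoint of an earlier arc. So it is contained in that arc or disjoint from it. Discard the arcs contained in earlier ones. Finally, add the components of $u^{-1}(X\setminus P)$ not contained in a retained arc. These are disjoint from the retained arcs, whose endpoints map into $P$, and they span chords by Lemma 2.1.

We obtain a family $\mathcal J$ of disjoint arcs covering $u^{-1}(X\setminus P)$. Their chords form a lamination. Its gap loops are the $u|_{\overline J}$ and at most one central loop, which lies in $P$. By construction, the numbers $\mu_P(u(\overline J))$ are null and at most $\varepsilon$. Lemma 3.1(b), with $f=r_P$, gives the bound for the central loop.

Suppose the numbers $\mu(u(\overline J))$ are not null. Then there are distinct $J_n\in\mathcal J$ and null-homotopic loops $a_n$ in $u(\overline{J_n})\cap Q_n$ with $\|a_n\|>\delta>0$. Pass to a subsequence converging to a point $y\in P$. By (C1), we may assume all $Q_n$ equal one piece $Q$. The preceding paragraph shows $Q\ne P$.

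The piece $Q$ is involved and wild at $y$. Hence $y=z_i$ for some $i$, and every $J_n$ meets $T_i$. But finitely many members of $\mathcal J$ cover $T_i$, a contradiction. ∎

**Proposition 5.2.** *If $u$ is junction-free and $P$ is any piece, then $\|u\|\le3m$, where*
$$m=\max\Big\{\operatorname{diam}u,\ \|r_Pu\|,\ \sup_{Q\ne P}\mu_Q(u)\Big\}.$$

*Proof.* Assume $m<\infty$ and fix $\varepsilon>0$. A Peano continuum without simple closed curves is a dendrite, hence contractible. So we may assume $u$ involves some piece. List the involved pieces as $P_1,P_2,\dots$, repeating each infinitely often, with $P_1=P$ if $P$ is involved.

Start with the empty lamination, whose one gap is *unfinished*. At stage $n$, refine each unfinished gap whose loop involves $P_n$, using Lemma 5.1 with $P_n$ and $\varepsilon/n$. Declare the central gaps *finished*.

By induction, after stage $n$ the unfinished loops $v$ satisfy
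$$\mu_{P_n}(v)\le\varepsilon/n,\qquad \mu(v)\le m+\varepsilon,$$
and the numbers $\mu(v)$ are null. For the last assertion, each parent contributes a null family, and $\mu$ does not increase on passing from a parent to a smaller loop.

Let $L$ be the closure of the union of these laminations. Finished gaps remain gaps of $L$. Every other gap loop $v$ of $L$ has $\mu(v)=0$. Its image is therefore a dendrite, so $\|v\|=\operatorname{diam}v$. These numbers are null by Lemma 3.1(a).

Every finished loop $c$ has $\|c\|\le m+2\varepsilon$. We claim these numbers are also null. Otherwise, infinitely many exceed some $\delta>0$. By Lemma 3.1(a) and (C1), infinitely many such loops lie in one piece $Q$. None is produced after a stage $n$ with $P_n=Q$ and $\varepsilon/n<\delta$. Each stage produces only finitely many, since a parent $v$ produces at most one finished loop $c$, and $\|c\|\le\mu(v)$. This is a contradiction.

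Lemma 3.1(b) now gives $\|u\|\le3m+4\varepsilon$. ∎

Call a loop $u$ *elementary* if it involves at most one piece active on $\operatorname{im}u$, and $r_Pu$ is null-homotopic for every $P$. Elementary loops are junction-free.

If $y\notin W$, only finitely many pieces are wild at $y$. Indeed, if there are at least two, all of them are active on every neighbourhood of $y$.

**Proposition 5.3.** *Assume (C1) and (C2). Elementary loops are null-homotopic. If elementary loops $u_n$ converge to a point $y$, and $\|r_Pu_n\|\to0$ for each fixed $P$, then $\|u_n\|\to0$.*

*Proof.* For the first assertion, apply Proposition 5.2, taking $P$ to be the involved active piece if there is one.

Suppose $y\in W$. By (C1) and (C2), the supremum of $\|a\|$ over all null-homotopic loops $a$ lying in $\operatorname{im}u_n$ and in a single piece tends to zero. The same application of Proposition 5.2 gives $\|u_n\|\to0$.

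Suppose $y\notin W$, and let $F$ be the finite set of pieces wild at $y$. Then $\sup_{Q\notin F}\mu_Q(u_n)\to0$. Otherwise there would be loops $a_k\to y$, in pieces outside $F$, with $\|a_k\|>\delta$. No piece could occur infinitely often. As $y\notin W$, almost all $a_k$ would be null-homotopic, contradicting (C1).

A loop involving two members of $F$ passes through $y$, so it is not junction-free. Thus $u_n$ involves at most one member of $F$. Apply Proposition 5.2 with that piece if it exists, and with any piece otherwise. Since $F$ is finite, the resulting bounds tend to zero. ∎

## 6. Sufficiency

Assume (C1) and (C2). Call a loop $\beta$ *invisible* if every $r_F\beta$ is null-homotopic. A chord $st$ of such a loop is *invisible* if $\beta|_{[s,t]}$, or equivalently $\beta|_{[t,s]}$, is invisible.

Call a lamination *good* if $(\|r_F\beta_O\|)_O$ is null for every finite $F$. For a good lamination $L$, each $r_F\beta_L$ extends over $D$, so all its chords are invisible.

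We will find a good lamination with elementary gap loops. At points of $W$ we can take limits of chords by Lemma 3.3. Outside $W$ the pieces may fail to be 1‑UV₀, and we use the following lemma instead.

**Lemma 6.1.** *Let $\beta$ be invisible, let $z\notin W$, and let $F_0$ be a finite set of pieces containing $z$. Then $\beta$ has a good lamination, with all chords of value $z$, whose gap loops are split at $(P,z)$ for every $P\in F_0$.*

*Proof.* We may assume $\beta$ is nonconstant and passes through $z$. Choose a neighbourhood $V$ of $z$ on which only finitely many pieces are active, and shrink it so that all of these contain $z$. Enlarge $F_0$ to include them and all pieces wild at $z$. By (2.2):

**(†)** A loop $u$ in $V$ is elementary if, for every $P\in F_0$, it is split at $(P,z)$ and $r_Pu$ is null-homotopic.

Call an excursion of $\beta$ *large* if its image is not contained in $V$. There are finitely many. For each finite $F\supset F_0$, a null-homotopy of $r_F\beta$ gives a partition $\Pi_F$ of the excursions. There is a cofinal family $\mathcal F$ of such sets $F$ for which the induced partition of the large excursions is the same.

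Fix $F_1\in\mathcal F$, and take the lamination associated with $\Pi_{F_1}$ by Lemma 3.2(c). Its gap loops are split as required. We show that it is good.

If a class $S$ contains no large excursion, then $\beta_S$ is elementary by (†). Along any sequence of distinct such classes, $\beta_S\to z$ and $\|r_P\beta_S\|\to0$ for every $P$. For $P\in F_0$ this follows from Lemma 3.2(a). Any other piece either misses $z$ or is not wild there. By Proposition 5.3, these numbers $\|\beta_S\|$ are null.

It remains to show that $\beta_S$ is invisible for each of the finitely many other classes. Let $E_1,\dots,E_k$ be the large excursions of $S$ in cyclic order. Let $T_j$ be the closed arc between $E_j$ and $E_{j+1}$, with indices modulo $k$. For $F\in\mathcal F$ containing $F_1$, let $S'\in\Pi_F$ be the class with the same large excursions. Put
$$u_j=\beta_S|_{T_j},\qquad u_j'=\beta_{S'}|_{T_j}.$$
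These are loops in $V$ based at $z$.

The arc $T_j$ and the corresponding boundary path of the gap of $S$ have the same endpoints in $D$. Filling all gaps by Lemma 3.1 therefore gives a path homotopy $r_{F_1}u_j\simeq r_{F_1}\beta|_{T_j}$. Likewise $r_Fu_j'\simeq r_F\beta|_{T_j}$. Hence $r_Pu_j\simeq r_Pu_j'$ for all $P\in F_0$.

For each such $P$, both $u_j$ and $u_j'$ lie on the same side of $(P,z)$ as $\beta(E_1)$. By (†) and Proposition 5.3, $u_j^{-1}u_j'$ is null-homotopic in $X$. Thus $\beta_S\simeq\beta_{S'}$, and $r_F\beta_S$ is null-homotopic. Since these sets $F$ are cofinal, $\beta_S$ is invisible. ∎

### Proof of (3) ⇒ (1) in Theorem A

Let $\alpha$ be invisible, with image $Y$. Let $\mathcal E$ be the countable set of pieces involved by $\alpha$ and active on $Y$. Put
$$Z=\{r_P(Q):P,Q\in\mathcal E,\ P\ne Q\}\subset Y.$$

**Step 1: $Z$ accumulates only in $W$.** Suppose points $x_n\in Y\cap P_n$ converge to $y$, where the $P_n\in\mathcal E$ are distinct. Each $P_n$ is active on $Y\cap P_n$, and these sets shrink to $y$ by Lemma 2.2. Hence $y\in W$. In particular, each point of $Z\setminus W$ lies in only finitely many members of $\mathcal E$.

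Now let distinct points $r_{P_n}(Q_n)$ of $Z$ converge to $y$. If infinitely many $P_n$ are distinct, the preceding observation applies. Otherwise assume $P_n=P$, so the $Q_n$ are distinct. Choose $t_n$ with $\alpha(t_n)\in Q_n\setminus P$. The component of $\alpha^{-1}(X\setminus P)$ containing $t_n$ has endpoints of value $r_P(Q_n)$. These components are distinct, so their lengths tend to zero. Thus $\alpha(t_n)\to y$, and again $y\in W$.

**Step 2: cut at $Z\setminus W$.** Enumerate this set as $z_1,z_2,\dots$. The empty lamination $L_0$ is good. Suppose $L_{n-1}$ is good and its chords have values among $z_1,\dots,z_{n-1}$.

Only finitely many of its gap loops pass through $z_n$. Indeed, their diameters are null, and each passes through an earlier $z_j$ unless $L_{n-1}$ is empty. Refine these finitely many gaps by Lemma 6.1, with $F_0=\{P\in\mathcal E:z_n\in P\}$. The resulting lamination $L_n$ is good, and all its gap loops are split at these pairs $(P,z_n)$.

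**Step 3: add chords with values in $W$.** By Zorn's lemma, choose a maximal noncrossing set $L$ of chords of $\alpha$ that contains $\bigcup_nL_n$ and whose other members are invisible with values in $W$. Step 1 gives:

**(‡)** For every $y\notin W$ there is an $n$ such that all chords of $L$ with value sufficiently near $y$ belong to $L_n$.

The set $L$ is a lamination. A limit chord with value outside $W$ belongs to $L$ by (‡). One with value in $W$ is invisible by Lemma 3.3(b) and crosses no member of $L$, so it belongs to $L$ by maximality.

We show that $L$ is good. Fix $F$ and a gap $O$. For each component $J$ of $S^1\setminus C_O$, the loop $\alpha|_{\overline J}$ is invisible. To see that the numbers $\|r_F\alpha|_{\overline J}\|$ are null, it suffices to consider distinct arcs $J_k$ converging to a point $t$.

- If $\alpha(t)\in W$, use Lemma 3.3(a).
- Otherwise, by (‡), their chords eventually belong to a fixed $L_n$. Extend $r_F\alpha_{L_n}$ over $D$, and restrict this extension to the shrinking circular segments cut off by the chords.

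By Lemma 3.1(b), applied to the lamination formed by the edges of $O$, the loop $r_F\alpha_O$ is null-homotopic.

Next take distinct gaps $O_k$ whose loops converge to a point $y$. If $y\in W$, Lemma 3.3(a) gives $\|r_F\alpha_{O_k}\|\to0$. Otherwise, by (‡), all edges of $O_k$ eventually belong to a fixed $L_n$. Then $O_k$ is a gap of $L_n$, and the same conclusion holds because $L_n$ is good. Thus $L$ is good.

**Step 4: every gap loop is split at $(P,z)$ for all $P\in\mathcal E$ and $z\in Z\cap P$.** For $z\notin W$ this follows from Step 2. Let $z\in W$, and suppose a gap loop $\beta=\alpha_O$ has excursions $I,J$ from $z$ on opposite sides of $(P,z)$.

For each finite $F\ni P$, Lemma 3.2 places $I$ and $J$ in different classes. An edge $s_Ft_F$ of the hull of the class of $I$ separates them. It has value $z$, and $r_F\beta|_{[s_F,t_F]}$ is null-homotopic by Lemma 3.1(b).

Label the endpoints so that all $s_F$ lie in one of the two components of $S^1\setminus(I\cup J)$, and all $t_F$ in the other. By compactness, the net $(s_F,t_F)$ has a cluster point $(s,t)$. For each fixed $F$, this is the limit of a sequence of pairs indexed by sets containing $F$. Lemma 3.3(b) shows that $st$ is an invisible chord of $\beta$.

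Both $I$ and $J$ meet $C_O$, since $\beta$ is nonconstant on each. So $st\notin L$, and it divides $O$ into two gaps with invisible loops. Therefore $L\cup\{st\}$ is good, and $st$ is an invisible chord of $\alpha$ with value in $W$. This contradicts maximality.

**Step 5: fill.** A loop involving distinct $P,Q\in\mathcal E$ is not split at $(P,r_P(Q))$. So each gap loop involves at most one member of $\mathcal E$. Since $L$ is good, each gap loop is elementary, and $(\|r_P\alpha_O\|)_O$ is null for every $P$.

By Lemma 3.1(a) and Proposition 5.3, the family $(\|\alpha_O\|)_O$ is null. By Lemma 3.1(b), $\alpha$ is null-homotopic. This completes the proof of Theorem A. ∎

## 7. Consequences and examples

**Proof of Corollary B.** Each $\Gamma_F$ is constant on almost all pieces, so the conclusion of [BK, Theorem 1.1] implies condition (2) of Theorem A.

For the converse, the quotients in [BK] are taken for a metric in which distance is the infimum of the diameters of connecting paths. For that metric, Lemma 2.1 makes $r_F$ nonexpansive. It is constant on the fibres of $\Gamma_F$, so it factors continuously through this metric quotient. Thus condition (1) implies their conclusion.

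Disjoint pieces have no common wild points, which gives the description of $W$. ∎

**Proof of Theorem C.** If $X$ is simply connected, so are its retracts, the pieces. Condition (C1) holds by Theorem A, and Lemma 4.1 excludes common wild points. Conversely, under the three conditions every loop is junction-free and has $m<\infty$ in Proposition 5.2. ∎

**Corollary 7.1.** *For a tree-graded Peano continuum, $\Phi$ is injective if and only if (C2) holds.*

*Proof.* A null-homotopic loop $a$ in $P$ has $\|a\|\le\operatorname{diam}P$. So (C1) follows from Lemma 2.2. ∎

A space is *$\pi_1$-shape injective* if maps to polyhedra detect all its essential loops.

**Corollary 7.2.** *If all pieces are absolute neighbourhood retracts (ANRs), then $X$ is $\pi_1$-shape injective if and only if (C1) holds.*

*Proof.* ANRs are locally contractible, so (C2) holds. Each $X_F$ is a finite iterated one-point union of ANRs. It is therefore an ANR and has the homotopy type of a polyhedron. If (C1) holds, apply Theorem A.

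If (C1) fails, take the essential loop $w$ of Section 4. Any map to a polyhedron sends a tail of $w$ into a contractible neighbourhood, and the initial factors are null-homotopic. ∎

Let a finitely generated group $G$ be hyperbolic relative to infinite subgroups $H_1,\dots,H_m$ of infinite index. Every asymptotic cone $X$ of $G$ is tree-graded by the ultralimits of sequences of cosets of the $H_i$. Two sequences give the same piece only if they agree almost surely [DS; see also OS, Section 2]. Let $P_i$ be the ultralimit of $H_i$. These gradings are not disjoint, so the theorem of [BK] does not cover them.

**Corollary 7.3.** *For this cone, $\Phi$ is injective if and only if every $P_i$ is 1‑UV₀. The cone is simply connected if and only if every $P_i$ is simply connected and nowhere wild.*

*Proof.* Left multiplication shows that every piece is isometric to some $P_i$, and that each $P_i$ has a transitive isometry group. So if all $P_i$ are 1‑UV₀, the pieces are uniformly 1‑UV₀, and (C1) and (C2) hold.

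If $P_i$ is wild somewhere, the infinitely many pieces given by the constant cosets $gH_i$ are all wild at the base point. That point then lies in $W$. If $P_i$ is not 1‑UV₀, condition (C2) fails there. Now apply Theorems A and C. ∎

**Examples.** Let $C$ be the cone over the Hawaiian earring, based at the wedge point of its base. It is contractible. It is not 1‑UV₀ at the base point, because the circles of the base are essential in the complement of the apex. For a pointed Peano continuum $E$, let $X(E)$ be $[0,1]$ with shrinking copies of $E$ attached at the points $1/n$. All the following spaces are compact, so they satisfy (C1).

1. Take $X(C\vee S^1)$, with each attached copy as one piece. Adding the one-point piece $\{0\}$ gives a disjoint grading in the sense of [BK]. None of the attached pieces is 1‑UV₀, so their hypothesis fails for every compatible metric. But $W=\{0\}$ misses these pieces, so their conclusion holds by Corollary B.

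2. Attach $C$ to $X(S^1)$ at $0$, with $C$ and the circles as pieces. This grading is disjoint and (C2) fails. So their conclusion can fail for a Peano continuum.

3. Attach $C$ to $X(C\vee C)$ at $0$, with every copy of $C$ a separate piece. All pieces are contractible, yet $0\in W$ and $\Phi$ is not injective. So the second clause in the definition of an active piece cannot be omitted.
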